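# Realisation of degeneration data for cyclic $p^n$-covers in equal characteristic $p>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which semi-stable curves occur as reductions of $\mathbb Z/p^n\mathbb Z$-covers in equal characteristic $p$. For every $p$ and every $n$ we define degeneration data, subject to no lifting hypothesis, and prove that all of them are realised. The case $n=1$ is a theorem of Saïdi. We deduce a numerical criterion for smoothing a semi-stable cover with radicial components, and show that its inequality is optimal.

## 0. Introduction.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $R=k[[\pi]]$, and let $G=\mathbb Z/p^n\mathbb Z$. After a finite extension of $R$, a $G$-cover of curves has a semi-stable model, whose special fibre is in general radicial above some components. We ask which special fibres occur.

Saïdi [S] considers covers of $\operatorname{Spf}R[[T]]$. For $n=1$ he describes the special fibre by degeneration data, and proves that the specialisation map from covers to data is surjective [S, 5.2.4]. For $n=2$ he obtains surjectivity [S, 6.2.3] under two further hypotheses. One is an irreducibility condition. The other, Deg.8 in [S, 6.2.1], asks that the data already have liftings over $R$ which match on the boundaries. The case $n>2$ is left open.

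Degree $p$ is now well understood, through the work of Henrio [H], [H-1], Maugeais [M], Brezner and Temkin [B-T], Dang [D] and Hippold [Hi]. Deformations of wild actions at double points are studied in [Be-M]. For general $n$, Dang [D-1] attaches Hurwitz trees to covers and proves that a deformation *with good reduction* of a quotient cover extends to the whole cover. The trees he realises are built for that purpose.

We treat bad reduction for all $n$. On each component we prescribe the maximal separable quotient of the cover and the first radicial torsor above it. This determines the special fibre above the component, and the higher radicial torsors are left to be constructed. Sections I and II contain preliminaries. In section III we define the degeneration data. Their radicial components are grouped into *layers*, which are trees of projective lines. In sections IV and V we prove our main result.

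**Theorem 5.1.** *For every $p$ and every $n$, every degeneration datum of rank $p^n$ is realised over a finite extension of $R$. If the datum is separated, the thicknesses of the double points and the depths of the torsors can be prescribed as well.*

Call a special fibre *pure* if the stabiliser of each component acts on it either faithfully or trivially. This is automatic for $n=1$, and pure data are separated. For pure covers of $\operatorname{Spf}R[[T]]$ we obtain a surjective specialisation map for every $n$ (Corollary 5.4), which for $n=1$ is that of [S, 5.2.4].

In section VI we remove the radicial torsors from the statement.

**Theorem 6.1.** *Let $\bar Y\to\bar X$ be a semi-stable $G$-cover whose layers are trees of projective lines. Suppose that every layer satisfies*
$$\sum_b(u_b+1)\le 1+\sum_z\lfloor m_z/p\rfloor,\tag{$*$}$$
*where the $u_b$ are the breaks at its ramified points and the $m_z$ are the breaks at its exits. Then $\bar Y$ can be smoothed together with its $G$-action.*

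In the pure case the left side of $(*)$ is zero. Hence *every* pure cover of a tree of projective lines occurs, wherever its double points lie. Even for $n=1$ this goes beyond [S]. For $n=2$ the same statement without purity is false, and $(*)$ is the exact condition for the general member of a natural family (Proposition 6.4).

For $n=2$ our data record less than those of [S, 6.2.1], and our condition Deg.4 excludes some covers which are not pure. So Theorem 5.1 does not formally contain [S, 6.2.3]. It needs neither of the two hypotheses of that theorem.

The Cartier equation between consecutive levels of a cyclic cover comes from [We], [O-W] and [D-1]. We solve it by counting equations and parameters. Related counts appear in [D-Hi] and [K-R]. The use of changes of parameter on boundaries goes back to [H] and [S].

**Conventions.** We write $K$ for the fraction field of $R$, and fix in $\bar K$ compatible powers $\pi^r$, $r\in\mathbb Q$. We replace $R$ by finite extensions without changing notation. Its maximal ideal is $\mathfrak m$.

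## I. Artin-Schreier-Witt equations and differential forms.

**1.1.** Let $A$ be a ring of characteristic $p$, and let $\wp=F-1$ on $W_l(A)$. The class of $\mathbf a=(a_1,\dots,a_l)$ in $W_l(A)/\wp W_l(A)=H^1_{\rm et}(\operatorname{Spec}A,\mathbb Z/p^l\mathbb Z)$ is denoted $[\mathbf a]$. Its truncation at *level* $i$ is $\mathbf a^{(i)}=(a_1,\dots,a_i)$. We put $V^lf=(0,\dots,0,f)\in W_{l+1}(A)$, so that $(\mathbf a,f)=(\mathbf a,0)+V^lf$.

Differential forms are always in one variable, and $C$ is the Cartier operator. It is additive, it satisfies $C(f^p\omega)=fC\omega$, and its kernel consists of the exact forms. If $\omega$ has a pole of order at most $s+1$, then $C\omega$ has a pole of order at most $\lfloor s/p\rfloor+1$.

Serre's map $D\mathbf a=\sum_i a_i^{p^{l-i}-1}da_i$ is additive [Se], and
$$DF=0,\qquad D(\mathbf a,f)=D(\mathbf a,0)+df,\qquad CD(\mathbf a,f)=D\mathbf a.$$

If $A$ has a non-archimedean absolute value, put $\|\mathbf a\|=\max_i|a_i|^{p^{l-i}}$. The Witt polynomials are isobaric, so
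$$\|\mathbf a\pm\mathbf b\|\le\max(\|\mathbf a\|,\|\mathbf b\|),\qquad \|F\mathbf a\|=\|(\mathbf a,0)\|=\|\mathbf a\|^p.$$

**1.2. Ramification.** Let $\kappa$ be algebraically closed of characteristic $p$. For $\mathbf a\in W_l(\kappa((t)))$ put $\operatorname{fil}\mathbf a=\max_i(0,-p^{l-i}\operatorname{ord}a_i)$. Call $\mathbf a$ *standard* if its coordinates are linear combinations of powers $t^{-s}$ with $s>0$ prime to $p$.

Every vector is equivalent to a standard one whose $\operatorname{fil}$ is no larger. If $\mathbf a\ne0$ is standard, the highest upper ramification break of $[\mathbf a]$ is $\operatorname{fil}\mathbf a$ [G, Theorem 1]. Its Artin conductor is then $\operatorname{fil}\mathbf a+1$, which is also the order of the pole of $D\mathbf a$.

**1.2.1. Lemma.** *If $D\mathbf a$ has a pole of order $h\ge1$ and $\operatorname{fil}\mathbf a\le p(h-1)$, then the Artin conductor of $[\mathbf a]$ is at most $h$.*

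**Proof.** Working one coordinate at a time, write $\mathbf a=\mathbf s+F\mathbf b+\mathbf c$ with $\mathbf s$ standard, $\mathbf c$ regular and $\operatorname{fil}F\mathbf b\le\operatorname{fil}\mathbf a$. Then $\operatorname{fil}\mathbf b\le h-1$. Since $D\mathbf a-D\mathbf s$ is regular, $\operatorname{fil}\mathbf s=h-1$. Finally $[\mathbf a]=[\mathbf s+\mathbf b]$. ∎

**1.3. Exact forms with prescribed zeros.** The next lemma is related to the existence results of Osserman [Os]. We give a direct proof.

**1.3.1. Lemma.** *Let $m_1,\dots,m_N$ be positive integers prime to $p$. Let $u_1,\dots,u_r$, with $r\ge0$, be positive integers such that $\sum(u_i+1)\le1+\sum\lfloor m_j/p\rfloor$. For $(z_j,b_i)$ in a dense open subset of $(\mathbb P^1_\kappa)^{N+r}$, there is an exact form which has order $m_j-1$ at $z_j$, order less than $-pu_i-1$ at $b_i$, and no other zeros.*

**Proof.** Write $m_j-1=\mu_j+p\lfloor m_j/p\rfloor$, so that $0\le\mu_j\le p-2$. First let the $z_j$ be indeterminates, and work over $\kappa'=\kappa(z_1,\dots,z_N)$. The numbers $\nu_s=s+\lfloor s/(p-1)\rfloor$, $s\ge0$, enumerate the non-negative integers not congruent to $-1$ modulo $p$. They satisfy $\nu_{s+p-1}=\nu_s+p$.

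For $M\in\kappa'[x]$, let $E(M)$ be the $\kappa'[x^p]$-module of multiples $g$ of $M$ such that $g\,dx$ is exact. Call $M$ *good* if $E(M)$ has a basis $g_0,\dots,g_{p-2}$ with $\deg g_i=\nu_{\deg M+i}$. These degrees are distinct modulo $p$, so $g_0$ is, up to a scalar, the only element of least degree. The polynomial $1$ is good.

Let $M$ be good, and let $z$ be transcendental over a field of definition of $M$ and the $g_i$. The $g_i$ are linearly independent over the constants of $d/dx$. So none of the Wronskians of $g_0,\dots,g_i$ vanishes at $z$. Subtracting from each $g_i$ a $\kappa'$-linear combination of the preceding ones, we arrange that $\operatorname{ord}_zg_i=i$. For $0\le\mu\le p-2$ the module $E((x-z)^\mu M)$ then has the basis
$$g_\mu,\dots,g_{p-2},\ (x-z)^pg_0,\dots,(x-z)^pg_{\mu-1}.$$
Thus $(x-z)^\mu M$ is good, and its element of least degree has order exactly $\mu$ at $z$.

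It follows that $M=\prod(x-z_j)^{\mu_j}$ is good. Write its element of least degree as $MB$, so that $\deg B=\lfloor\deg M/(p-1)\rfloor$. Any $z_j$ can be added last, hence $B(z_j)\ne0$ for all $j$. These properties persist for general values $z_j\in\kappa$. The form $MB^{1-p}dx$ is exact, has order $\mu_j$ at $z_j$, has a pole of order at least $2$ at infinity, and has no other zeros.

If $r>0$, choose the coordinate so that $b_1=\infty$. The required form is
$$MB^{1-p}\prod_j(x-z_j)^{p\lfloor m_j/p\rfloor}\prod_{i\ge2}(x-b_i)^{-p(u_i+1)}\,dx.\qquad∎$$

## II. Formal patching and covers above boundaries of formal fibres.

**2.1. Patching.** Let $\bar X$ be a proper reduced $k$-curve. By a component $X_v$ we mean a connected component of its normalisation. Let $Z$ be a finite set of closed points which contains the singular points and meets every component.

A system of *pieces* consists of flat complete $R$-algebras $\mathcal O_v$ and $\mathcal O_z$ lifting $\mathcal O(X_v-Z)$ and $\hat{\mathcal O}_{\bar X,z}$. A *boundary* $\beta=(z,v)$ is a branch at $z\in Z$ lying on $X_v$. Each of the two pieces induces a lifting $\mathcal O_\beta\simeq R[[x]]\{x^{-1}\}$ of the field $k((x))$ of the branch. A *gluing* identifies these two complete discrete valuation rings, for each $\beta$, by an $R$-isomorphism which is the identity modulo $\mathfrak m$.

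We use formal patching in the following form ([Ha-St], [Pr], [S-1, §1]). Pieces with a gluing come from a projective flat $R$-curve with special fibre $\bar X$. Finite $G$-covers and invertible sheaves, given on the pieces with isomorphisms on the boundaries, come from that curve. For an invertible sheaf $\mathcal L$, the groups $H^0$ and $H^1$ are the kernel and cokernel of the difference map $\prod_\alpha\mathcal L_\alpha\to\prod_\beta\mathcal L_\beta$, where $\alpha$ runs through the pieces.

**2.2. Primitives.** Consider a piece of one of the forms
$$\mathcal O(U)\hat\otimes R\ \ \text{with }U\subset\operatorname{Spec}k[x,x^{-1}]\text{ open},\qquad R[[x]],\qquad R[[x,y]]/(xy-\pi^\epsilon).$$
Functions and forms on it are allowed to be meromorphic. Their zeros and poles are taken on the generic fibre. By normality, a function belongs to the piece if and only if it has no pole and has absolute value at most $1$ on each boundary.

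On a boundary we put $|h\,dx/x|=|h|$. Then $|D\mathbf a|\le\|\mathbf a\|$ and $|C\omega|^p\le|\omega|$. The derivation $\theta=x\,d/dx$ preserves the piece, and $\theta^p=\theta$. For an exact form $\omega=h\,dx/x$ put $I\omega=\theta^{p-2}h$.

**2.2.1. Lemma.** *We have $dI\omega=\omega$, and $|I\omega|\le|\omega|$ on each boundary. The function $I\omega$ is regular wherever $\omega$ is. Where $\omega$ has a pole of order at most $ps+1$, with $s\geq0$, the function $I\omega$ has a pole of order at most $ps$.*

**Proof.** If $\omega=df$ then $I\omega=\theta^{p-1}f$, whence the first assertion. The next two are clear. Each application of $\theta$ raises the order of a pole by at most one, so the pole of $I\omega$ has order less than $ps+p$. An order greater than $ps$ would be prime to $p$, and $\omega$ would then have a pole of order greater than $ps+1$. ∎

Note that $I\,df=f$ if $f$ is a Laurent polynomial in $x$ with no exponent divisible by $p$.

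**2.3. Changing the gluing.** Let $\mathcal O=R[[x]]\{x^{-1}\}$, with fraction field $\mathcal K$.

**2.3.1. Lemma.** *Let $\mathbf a\in W_{l+1}(\mathcal K)$ satisfy $\|\mathbf a\|=|D\mathbf a|=\rho'>1$, and put $\rho=\max(1,\|\mathbf a^{(l)}\|)$. Let $g\in\mathcal K$ satisfy one of the following conditions.*

*a) $|g|<\rho'/\rho$.*

*b) $\rho>1$, $|g|\le\rho'/\rho$, and the reduction of $g\,D\mathbf a^{(l)}/D\mathbf a$ lies in $k[[x]]$.*

*Then $[\mathbf a+V^lg]=[\phi\mathbf a]$ for an $R$-automorphism $\phi$ of $\mathcal O$ which is the identity modulo $\mathfrak m$.*

**Proof.** By Taylor expansion write
$$\mathbf a(x+T)-\mathbf a(x)=(b_1(T),\dots,b_{l+1}(T)).$$
Each $b_i$ lies in $T\mathcal K[[T]]$, and its coefficients are bounded by $\|\mathbf a^{(i)}\|$. Applying $D$ with respect to $T$ at $T=0$ gives $b_i'(0)=D\mathbf a^{(i)}/dx$.

Thus $b_{l+1}/b'_{l+1}(0)\in T+T^2\mathcal O[[T]]$. So $b_{l+1}(\xi)=g$ has a solution with $|\xi|=|g|/\rho'<1$. Let $\phi(x)=x+\xi$. Then
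$$\phi\mathbf a-\mathbf a-V^lg=(b_1(\xi),\dots,b_l(\xi),0).$$
In case a) all these coordinates vanish modulo $\mathfrak m$. In case b) this holds for $i<l$, while $b_l(\xi)\equiv g\,D\mathbf a^{(l)}/D\mathbf a$. In both cases the vector is integral and reduces into $W_{l+1}(k[[x]])$. Its class is therefore trivial. ∎

## III. Degeneration data of rank $p^n$.

**3.1.** A *semi-stable $G$-cover* is a finite morphism $\bar Y\to\bar X$ of proper semi-stable $k$-curves, with $\bar X$ connected, together with an action of $G$ on $\bar Y$ over $\bar X$, such that the following hold.

(i) $G$ is transitive on the fibres. The double points of $\bar Y$ are the points above those of $\bar X$, and their two branches map to distinct branches.

(ii) Above each component $X_v$, the subgroup acting trivially is $p^{e_v}G$, with $0\le e_v\le n$. The map is radicial of degree $p^{n-e_v}$ followed by a generically étale $\mathbb Z/p^{e_v}\mathbb Z$-cover, whose class we denote $\chi_v$.

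(iii) At least one component has $e_v=n$.

Any semi-stable curve with a faithful $G$-action and connected quotient gives such a cover, provided no element exchanges the branches at a double point. One takes the quotient and applies the appropriate power of Frobenius to each component.

We call $X_v$ *étale* if $e_v=n$ and *radicial* otherwise. The cover is *pure* if $\chi_v=0$ on every radicial component.

The stabiliser of a point above $z\in X_v$ is the inverse image in $G$ of the inertia group of $\chi_v$ at $z$. At a double point the two branches give the same group. Accordingly a radicial component $X_v$ has three kinds of special points.

* A *ramified point* $b$ is a point, double or not, where $\chi_v$ is ramified. Let $u_b$ be the highest upper break of $\chi_v$ there.
* An *inner point* is a double point where $\chi_v$ is unramified and the other component has $e_{v'}=e_v$.
* An *exit* $z$ is a double point where $\chi_v$ is unramified and the other component has $e_{v'}>e_v$. Let $m_z$ be the lowest upper break of $\chi_{v'}$ at $z$. It is prime to $p$.

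Glue the radicial components along their inner points. The connected components of the result are the *layers*. The cover is *separated* if no ramified point of a radicial component is a double point. In that case all exits lead to étale components.

**3.2. Definition.** A *degeneration datum of rank $p^n$* consists of the following.

**Deg.1.** A semi-stable $G$-cover whose layers are trees of projective lines.

**Deg.2.** On each radicial component $X_v$, a non-zero exact rational form $\omega_v$ whose zeros are inner points or exits.

**Deg.3.** At an inner point $z$, $\operatorname{ord}_z\omega_v+\operatorname{ord}_z\omega_{v'}=-2$. At an exit $z$, $\operatorname{ord}_z\omega_v=m_z-1$.

**Deg.4.** At a ramified point $b$, $\operatorname{ord}_b\omega_v\le-pu_b-1$.

A *metric* on a separated datum consists of positive rational numbers $\epsilon_z$ (thicknesses) for the double points and $\delta_v$ (depths) for the radicial components. With $\delta_{v'}=0$ on étale components, we require
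$$\delta_v-\delta_{v'}=(\operatorname{ord}_z\omega_v+1)\,\epsilon_z$$
whenever $z$ joins a radicial component $X_v$ to $X_{v'}$.

The form $\omega_v=d\psi$ stands for the $\alpha_p$-torsor $t^p=\psi$. Conditions Deg.2 and Deg.3 are those of rank $p$. Condition Deg.4 corresponds to the inequality in [S, 4.2.3, 2)], and is empty for pure covers.

Every layer has an exit. Indeed, the orders of the $\omega_v$ at the points of a layer other than its inner points add up to $-2$. Without an exit there would be a single pole, of order $2$, and hence no ramified point. The layer would be all of $\bar X$, contrary to (iii).

Every separated datum has a metric. Choose the thicknesses of the inner points freely. This fixes the depths on each layer up to a constant. Take the constant large and solve for the thicknesses of the exits.

**3.3. Definition.** A *smoothing* of $\bar Y$ is a proper semi-stable $R$-curve $\mathcal Y$ with a $G$-action, with smooth generic fibre and with special fibre the $G$-curve $\bar Y$. The quotient $\mathcal X=\mathcal Y/G$ is semi-stable [R, Appendice], with special fibre $\bar X$.

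Let $X_v$ be radicial and $e=e_v$. By [S, 2.2.1], above the generic point of $X_v$ the cover $\mathcal Y/p^{e+1}G\to\mathcal Y/p^eG$ has an equation
$$T^p-T=\lambda\psi,\qquad\lambda\in K,\quad|\lambda|>1,\quad|\psi|=1,\quad d\bar\psi\ne0.$$
The smoothing *realises* the datum if $d\bar\psi\in k^\times\omega_v$ for each such $v$. It *realises the metric* if moreover one can take $\lambda=\pi^{-\delta_v}$ and $d\bar\psi=\omega_v$, and each double point $z$ of $\mathcal X$ has an equation $xy=\pi^{\epsilon_z}$.

## IV. Construction of cyclic $p^n$-covers above a layer.

**4.1.** Fix a separated datum with a metric. Let $\Gamma$ be a layer, with $e_v=e$ on its components. We also allow $\Gamma$ to be a double point between étale components, with stabiliser $p^eG\ne0$.

Number from $1$ to $N$ the branches of étale components which meet $\Gamma$. We have $N\ge1$. On the $j$-th branch the inertia group is $p^eG$. So for a suitable parameter $y_j=1/x_j$ the local cover has a standard representative $\mathbf s_j\in W_n(k[x_j])$ whose first $e$ coordinates vanish and whose next coordinate is a power of $x_j$. For $l>e$ put $m_{l,j}=\operatorname{fil}\mathbf s_j^{(l)}$. Then $m_{l+1,j}\ge pm_{l,j}$.

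Extend this branch to a projective line $T_j$ with coordinate $x_j$, carrying the cover $[\mathbf s_j]$. We get a cover $\bar Y_\Gamma$ of the tree $\bar X_\Gamma=\Gamma\cup T_1\cup\dots\cup T_N$, which agrees with the given cover formally along $\Gamma$.

**4.1.1. Proposition.** *The datum induced on $\bar Y_\Gamma\to\bar X_\Gamma$ is realised, together with its metric.*

The proof occupies the rest of this section.

**4.2. Presentations.** Let $Z\subset\Gamma$ contain the double points, the poles of the $\omega_v$, and at least two points of each component of $\Gamma$. At a double point $z$ take the piece $R[[x,y]]/(xy-\pi^{\epsilon_z})$, where the coordinate on a branch of $T_j$ reduces to $y_j$. Elsewhere take constant liftings.

The pieces $R\langle x_j\rangle$ and the boundaries lying on the $T_j$ are called *outer*. The other pieces and boundaries are *inner*.

**4.2.1. Definition.** Let $e<l\le n$. A *presentation of level $l$* is a gluing, together with a meromorphic Witt vector $\mathbf a_\alpha$ of length $l$ on each piece, subject to the following conditions. We write $\Omega_\alpha=D\mathbf a_\alpha$.

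**P.1.** On every boundary $(z,v)$ we have $[\mathbf a_z]=[\mathbf a_v]$.

**P.2.** On $R\langle x_j\rangle$ the vector is $\mathbf s_j^{(l)}$. On the outer boundary lying on $T_j$, the vector $\mathbf a_z$ is integral and reduces to $\mathbf s_j^{(l)}$.

**P.3.** On every inner boundary of a piece, $\|\mathbf a_\alpha\|=|\Omega_\alpha|>1$.

**P.4.** On every inner piece, $\Omega_\alpha$ has no zero and $\mathbf a_\alpha$ is regular wherever $\Omega_\alpha$ is. At a pole of $\Omega_\alpha$ of order $h$ we have $\operatorname{fil}\mathbf a_\alpha\le p(h-1)$.

Given a presentation, let $\mathcal X$ be the patched curve and $Q$ the divisor of poles of the $\Omega_\alpha$ on $\mathcal X_K$. On each boundary write $\mathbf a_z-\mathbf a_v=\wp\mathbf b_\beta$.

On an outer boundary we take $\mathbf b_\beta\equiv0\bmod\mathfrak m$ and put $\rho_\beta=1$. On an inner boundary put $\rho_\beta=\max(\|\mathbf a_z\|,\|\mathbf a_v\|)$. If $\|\mathbf b\|>1$ then $\|\wp\mathbf b\|=\|\mathbf b\|^p$. Hence
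$$\|\mathbf b_\beta\|\le\rho_\beta^{1/p},\qquad\Omega_z-\Omega_v=-D\mathbf b_\beta.\tag{1}$$
So on an inner boundary $|\Omega_z|=|\Omega_v|=\rho_\beta$ and $\Omega_z/\Omega_v\equiv1\bmod\mathfrak m$.

The $\Omega_\alpha$ on the inner pieces and the $dx_j$ on the outer pieces therefore generate an invertible sheaf $\mathcal L$ on $\mathcal X$. It is trivial on $\Gamma$, it has degree $m_{l,j}-1$ on $T_j$, and its generic fibre is $\Omega^1(Q)$. As $\bar X_\Gamma$ is a tree of lines, we obtain
$$H^1(\mathcal X,\mathcal L)=0,\qquad\deg Q=2+\sum_j(m_{l,j}-1).\tag{2}$$
The module $\mathcal L_\alpha$ consists of the forms with poles bounded by $Q$ and with absolute value at most $\rho_\beta$ on each boundary. Since $\rho_\beta\ge1$, it is stable under $C$, up to extension of $R$.

**4.3. Lemma.** *There is a presentation of level $e+1$ in which, for each component $X_v$ of $\Gamma$,*
$$\mathbf a_v=(\mathbf c_v,\pi^{-\delta_v}\psi_v),\qquad[\mathbf c_v]=\chi_v,\quad d\psi_v=\omega_v.$$
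*The first $e$ coordinates of every $\mathbf a_\alpha$ are defined over $k$, and they vanish on the pieces at double points.*

**Proof.** Suppose that $\Gamma$ is a layer. Choose $\mathbf c_v$ and $\psi_v$ regular on $X_v-Z$.

At a smooth point $z\in Z\cap X_v$ put $\mathbf a_z=(\mathbf c_z,\pi^{-\delta_v}\psi_z)$. Here $\mathbf c_z$ is a standard representative of $\chi_v$ at $z$, and $\psi_z\in k((x))$ is the primitive of $\omega_v$ with no exponent divisible by $p$. By Deg.4, $D\mathbf a_z$ is a unit multiple of $\pi^{-\delta_v}\omega_v$.

At a double point $z\in X_v$ put $m=\operatorname{ord}_z\omega_v+1$. By Deg.3 we can choose the parameters so that $\omega_v=d(x^m)$, and so that either $\omega_{v'}=d(y^{-m})$ or $y=y_j$. Put
$$\mathbf a_z=V^e(\pi^{-\delta_v}x^m)=V^e(\pi^{-\delta_{v'}}y^{-m}).$$

Conditions P.2, P.3 and P.4 hold. With the constant gluing, on an inner boundary we have
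$$[\mathbf a_z]=[\mathbf a_v+V^e(\pi^{-\delta_v}w^p+h)]=[\mathbf a_v+V^e(\pi^{-\delta_v/p}w+h)]$$
for some $w,h\in k((x))$. Changing the gluing by 2.3.1 a) gives P.1.

Now suppose that $\Gamma$ is a point, with piece $R[[y_1,y_2]]/(y_1y_2-\pi^\epsilon)$, and put $m_j=m_{e+1,j}$. By 1.3.1 there is an exact form $\omega$ over $k(w)$ of order $m_1-1$ at $\infty$ and $m_2-1$ at $0$, with no other zeros. Its leading terms at these points are $c_1d(w^{-m_1})$ and $c_2d(w^{m_2})$, with $c_j\in k^\times$.

Choose $t_1,t_2\in\mathfrak m$ with $t_1t_2=\pi^\epsilon$ and $c_1t_1^{m_1}=c_2t_2^{m_2}=:\lambda$. Substitute $w=y_1/t_1=t_2/y_2$. Then $\omega/\lambda$ has no zero on the piece, and reduces to $d(y_j^{-m_j})$ on the $j$-th boundary. By 2.2.1 the vector $V^eI(\omega/\lambda)$ gives a presentation. ∎

**4.4. The Cartier equation.** Fix a presentation of level $l<n$. Put $m_j=m_{l,j}$ and $m'_j=m_{l+1,j}$.

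**4.4.1. Lemma.** *Let $\eta\in H^0(\mathcal X,\mathcal L)$, and suppose that its reduction $\eta_j$ on each $T_j$ has a pole of order exactly $m_j+1$. Let $\omega_j\in k[x_j]dx_j$ have a pole of order $m'_j+1$ and satisfy $C\omega_j=\eta_j$. Then there is a rational form $\Omega$ on $\mathcal X$ such that:*

*a) $C\Omega=\eta$, and $\Omega$ reduces to $\omega_j$ on $T_j$;*

*b) on each inner piece, $\Omega_\alpha/\Omega$ lies in the Jacobson radical of $\mathcal O_\alpha$.*

**Proof.** Put $q_j=m'_j-m_j>0$ and $q=\sum q_j$. Let $\mathcal N=\mathcal O(\sum q_j[x_j=0])$ and $\mathcal M=\mathcal L\otimes\mathcal N$. Both sheaves are trivial on $\Gamma$ and have vanishing $H^1$. Their modules of sections are free, of ranks $q+1$ and $r$ say, and commute with base change. A section of either sheaf on the special fibre is determined by its restrictions to the $T_j$.

We look for $\Omega=P/S$, with $S\in H^0(\mathcal N)$ and $P\in H^0(\mathcal M)$. The equation becomes
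$$C(S^{p-1}P)=S\eta.\tag{3}$$
Both sides are sections of $\mathcal M$, because the $\mathcal L_\alpha$ are stable under $C$. Raise their coordinates to the $p$-th power. This gives $r$ polynomial equations over $R$ in the coordinates of $(S,P)$, which define a closed subscheme $\mathcal W\subset\mathbb A_R^{q+1+r}$. Its $k$-points are the pairs $(\bar S,\bar P)$ which satisfy (3) on every $T_j$.

On $T_j$ put $\bar S=c_jx_j^{-q_j}$ and $\bar P=\bar S\omega_j$, with $c_j\in k^\times$. At the double point of $T_j$, the section $\bar S$ vanishes and $\bar P$ does not. Extend $\bar S$ by zero on $\Gamma$, and choose the $c_j$ so that $\bar P$ extends to a section which vanishes nowhere on $\Gamma$. This defines a point $w_0\in\mathcal W(k)$. By Krull's theorem the local ring of $\mathcal W$ at $w_0$ has dimension at least $q+2$.

We claim that $\mathcal W_k$ has dimension at most $q+1$ at $w_0$. Consider the open set where $\bar P$ does not vanish on $\Gamma$ and $\bar S$ is non-zero on each $T_j$. Stratify it by the multiplicities of the zeros of the sections $\bar S|_{T_j}$. For a fixed $j$, let these be $s$ at the double point and $s_1,\dots,s_t$ elsewhere. Thus $s+\sum s_i=q_j$.

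The form $\bar P/\bar S$ on $T_j$ has a pole of order $m_j+s+1$ at the double point, and poles of order at most $s_i$ at the other $t$ points. Its image under $C$ is $\eta_j$, so $\lfloor(m_j+s)/p\rfloor\ge m_j$. Once the $t$ points are fixed, two such forms differ by an exact form with the same bounds on its poles. These exact forms make up a space of dimension at most
$$(m_j+s)-\Big\lfloor\frac{m_j+s}{p}\Big\rfloor+\sum_i(s_i-1)\le q_j-t.$$
So the divisor of $\bar S|_{T_j}$ and the form together depend on at most $q_j$ parameters. They determine $(\bar S,\bar P)|_{T_j}$ up to a scalar. Since $\bar P$ does not vanish on $\Gamma$, one of these scalars determines the others. This proves the claim.

Hence $\pi$ is not nilpotent in the local ring of $\mathcal W$ at $w_0$. So $w_0$ lifts to a point $(S,P)$ over a finite extension of $R$. On an inner piece, $P$ is a unit multiple of $\Omega_\alpha$ and $S$ vanishes on $\Gamma$. Thus $\Omega=P/S$ satisfies a) and b). ∎

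**4.5. Lemma.** *A presentation of level $l<n$ gives one of level $l+1$, by appending a coordinate to each $\mathbf a_\alpha$, changing the gluing, and possibly enlarging $Z$.*

**Proof.** By (1) we have $D(\mathbf b_\beta,0)\in\mathcal L_\beta$. By (2) there are $\zeta_\alpha\in\mathcal L_\alpha$ such that
$$D(\mathbf b_\beta,0)=\zeta_z-\zeta_v$$
on every boundary. Applying $C$ and using (1), we see that the forms $\Omega_\alpha+C\zeta_\alpha$ patch to a section $\eta$ of $\mathcal L$.

On the outer boundary lying on $T_j$, the two forms $\zeta_\alpha$ have the same reduction $\bar\zeta_j$. It lies in $k[x_j]dx_j$ and has a pole of order at most $m_j+1$. So $C\bar\zeta_j$ has a pole of order at most $m_j$. Lemma 4.4.1 therefore applies with $\omega_j=D\mathbf s_j^{(l+1)}+\bar\zeta_j$. Let $\Omega$ be the resulting form.

*The new vectors.* On an inner piece put $\Omega'_\alpha=\Omega-\zeta_\alpha$. By 4.4.1 b) it is a unit multiple of $\Omega$ and has no zero. Moreover $C\Omega'_\alpha=\Omega_\alpha$, so $\Omega'_\alpha-D(\mathbf a_\alpha,0)$ is exact. Define
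$$f_\alpha=I\big(\Omega'_\alpha-D(\mathbf a_\alpha,0)\big),\qquad\mathbf a'_\alpha=(\mathbf a_\alpha,f_\alpha).$$
Then $D\mathbf a'_\alpha=\Omega'_\alpha$. On the outer pieces take $\mathbf s_j^{(l+1)}$.

*Condition P.2.* On an outer boundary, $\Omega'_z$ reduces to $D\mathbf s_j^{(l+1)}$. As $\mathbf s_j$ is standard, $f_z$ reduces to its $(l+1)$-th coordinate. This also gives P.1 on the outer boundaries.

*Condition P.3.* On an inner boundary put $\rho=\rho_\beta$ and $\rho'=|\Omega|=|\Omega'_\alpha|$. From $C\Omega'_\alpha=\Omega_\alpha$ we get $\rho'\ge\rho^p$. Hence $|f_\alpha|\le\rho'$ and $\|\mathbf a'_\alpha\|=\rho'$.

*Condition P.4.* Where $\Omega'_\alpha$ is regular, so are $\Omega_\alpha$, $\mathbf a_\alpha$ and $f_\alpha$. Let $\Omega'_\alpha$ have a pole of order $h'$. If $\Omega_\alpha$ has a pole of order $h$ there, then $p(h-1)\le h'-1$. In any case $\operatorname{fil}\mathbf a_\alpha\le h'-1$. So $df_\alpha$ has a pole of order at most $p(h'-1)+1$, and 2.2.1 gives $\operatorname{fil}\mathbf a'_\alpha\le p(h'-1)$.

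*Condition P.1.* On an inner boundary write
$$\mathbf a'_z-\mathbf a'_v-\wp(\mathbf b_\beta,0)=V^lh_\beta.$$
By (1), $|h_\beta|\le\rho'$. Applying $D$ gives $dh_\beta=-\zeta_z+\zeta_v+D(\mathbf b_\beta,0)=0$. Thus $h_\beta=g_\beta^p$ after extending $R$, and
$$[\mathbf a'_z]=[\mathbf a'_v+V^lg_\beta],\qquad|g_\beta|\le\rho'^{\,1/p}\le\rho'^{\,1-1/p}\le\rho'/\rho.$$
Unless $p=2$ and $\rho'=\rho^2$, we have $|g_\beta|<\rho'/\rho$. We then obtain P.1 by changing the gluing as in 2.3.1 a).

Suppose that $p=2$ and $\rho'=\rho^2$. This condition depends only on the component $X_v$. Put $S_v=\Omega_v/\Omega'_v$. Add to $Z$ the specialisations of the zeros of $S_v$. Give the new pieces the restriction of $\mathbf a'_v$, so that $g_\beta=0$ on the new boundaries. Now $S_v$ is invertible in $\mathcal O_v[1/\pi]$, and every $g_\beta S_v$ is integral.

Since $X_v$ is a projective line, there is $w\in\mathcal O(X_v-Z)$ whose polar part at each boundary is that of the reduction of $g_\beta S_v$. Replace $f_v$ by $f_v+(w/S_v)^2$. This preserves $\Omega'_v$, P.3 and P.4, and replaces $g_\beta$ by $g_\beta-w/S_v$. Now 2.3.1 b) applies. ∎

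**4.6. Proof of 4.1.1.** Lemmas 4.3 and 4.5 give a presentation of level $n$. By P.1 the local covers patch to a $G$-cover $\mathcal Y\to\mathcal X$ with $\mathcal Y$ normal. After extending $R$ and normalising, $\mathcal Y_K$ is smooth and $\mathcal Y_k$ is reduced [E]. In view of 4.3, it suffices to show that $\mathcal Y_k\simeq\bar Y_\Gamma$.

Above $T_j$ the reduction is generically $[\mathbf s_j]$. Above the generic point of $X_v\subset\Gamma$, level $e$ is étale with reduction $\chi_v$, and the next step is radicial. Since $G$ is cyclic, the inertia group is $p^eG$, and the radicial degree is $p^{n-e}$. Thus $\mathcal Y_k$ and $\bar Y_\Gamma$ have the same normalisation.

At a double point the first $e$ coordinates vanish. So $\mathcal Y_k$ has $p^e$ points above it, each with one branch above each branch of $\bar X_\Gamma$. As $\bar X_\Gamma$ is a tree, these pairings of branches agree with those of $\bar Y_\Gamma$ after acting by elements of $G$ above the individual components. We obtain a finite birational $G$-morphism $\nu:\bar Y_\Gamma\to\mathcal Y_k$.

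Let $c_l$ be the sum of the Artin conductors of the generic cover at level $l$. The conductor-discriminant formula gives
$$2p_a(\mathcal Y_K)=\sum_{l=1}^n(p^l-p^{l-1})(c_l-2).$$
Apply the same formula above each component of $\bar X_\Gamma$, and count the double points. We find that $2p_a(\bar Y_\Gamma)$ is the same expression with $c_l$ replaced by $\bar c_l$, where:

* for $l\le e$, $\bar c_l$ is the sum of the Artin conductors of the $\chi_v$ at level $l$;
* for $l>e$, $\bar c_l=2+\sum_j(m_{l,j}-1)$.

For $l\le e$ we have $c_l=\bar c_l$, by 4.3. For $l>e$ we have $c_l\le\bar c_l$, by P.4, Lemma 1.2.1 and (2). Hence $p_a(\mathcal Y_k)=p_a(\mathcal Y_K)\le p_a(\bar Y_\Gamma)$, which forces $\nu$ to be an isomorphism. ∎

## V. Realisation of degeneration data.

**5.1. Theorem.** *Every degeneration datum of rank $p^n$ is realised over a finite extension of $R$. A separated datum is realised together with any given metric.*

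**5.2. Proof for separated data.** Apply 4.1.1 to every $\Gamma$ as in 4.1, and keep the pieces and gluings lying above $\Gamma$. At a double point with trivial stabiliser, take the trivial cover of an annulus of the given thickness. Above the rest of the étale components take constant liftings.

On the remaining boundaries the covers are étale. So the identifications of their special fibres lift uniquely, and patching gives the required curve. ∎

The construction has a further property. At any smooth point $z\in X_v$, the cover of level $e_v$ is the constant lifting of its special fibre on the formal fibre $\operatorname{Spf}R[[x]]$.

**5.3. Proof in general.** We first restate the condition on $\omega_v$. Let $\mathcal Y$ be a smoothing, let $H=p^{e_v}G$, and let $\sigma$ generate $H$. Take $y$ in the local ring of $\mathcal Y$ at a generic point above $X_v$, with $d\bar y\ne0$. Put $x=\prod_{\tau\in pH}\tau y$. We claim that $\sigma x-x=\gamma h$, with $\gamma\in R$ non-zero and $h$ a unit, and that the condition of 3.3 is equivalent to
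$$\bar h^p\,\omega_v\in k^\times\,d(\bar x^p).\tag{4}$$
Here $d$ is taken in the residue field of $\mathcal Y/H$.

Indeed, in the notation of 3.3, the local ring of $\mathcal Y/pH$ is generated over that of $\mathcal Y/H$ by $t=\lambda^{-1/p}T$. We have $\bar t^p=\bar\psi$, and $\sigma t-t$ is a non-zero constant in $\mathfrak m$. Write $x=\Phi(t)$. Then $d(\bar x^p)=\bar\Phi'(\bar t)^p\,d\bar\psi$, which is non-zero because $\bar x^p=\bar y^{|H|}$. So $\bar h$ is a constant multiple of $\bar\Phi'(\bar t)$, and the claim follows.

We now argue by induction on the number of radicial components, for all $k$ at once. If there are none, 5.2 applies. Otherwise let $e$ be the largest $e_v$ less than $n$.

*A partial smoothing.* Normalise $\bar X$ at the double points which are ramified points of a radicial component or which lie on a component with $e_v<e$. Normalise $\bar Y$ above them. Each connected component of the result is either a single $X_v$ with $e_v<e$, or carries a separated datum. In the second case it contains an étale component, because every layer has an exit.

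Deform the former trivially and realise the latter by 5.2. Let $z$ be a point created by the normalisation, lying on $X_v$. The section $x=0$ through $z$ has unchanged ramification up to level $e_v$. If $e_v=e$ then $z$ is a ramified point. Thus in all cases the stabiliser above the section equals the stabiliser above $z$.

We can therefore glue the curves equivariantly along the sections above these points. We get a semi-stable $G$-curve $\mathcal Y_1$ over $R$ with special fibre $\bar Y$. Its fibre over $k'=\bar K$, with the forms $\omega_v$ for $e_v<e$, is a degeneration datum with fewer radicial components. By induction it is realised by a curve $\mathcal Y_2$ over a ring $R_2=k'[[\pi']]$.

*Combining the two deformations.* Let $\bar R$ be the valuation ring of $k'$, and let $\mathcal V\subset R_2$ be its inverse image. This is a valuation ring with residue field $k$.

Embed $\mathcal Y_1$ in a projective space by a very ample sheaf with vanishing $H^1$. The embedding lifts to $\mathcal Y_2$. Semi-stable curves in this projective space, endowed with an arbitrary $G$-action, are classified by a scheme $\mathcal H$ locally of finite type over $k$. Both classifying morphisms factor through an affine neighbourhood of $[\bar Y]$. They therefore define a $G$-curve $\mathcal Y$ over $\mathcal V$ which induces $\mathcal Y_1\otimes\bar R$ and $\mathcal Y_2$.

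The local ring of $\mathcal Y$ at a generic point of $\bar Y$ is a valuation ring with the same value group as $\mathcal V$. So above each radicial component we can again write $\sigma x-x=\gamma h$, with $\gamma\in\mathcal V$ and $h$ a unit. If $e_v=e$, then $\gamma\ne0$ and (4) holds, as one sees on $\mathcal Y_1$. If $e_v<e$, choose $y$ so that its image on the trivial deformation is defined over $k$. On $\mathcal Y_2$ we get $\gamma\neq0$ and relation (4) with a constant in $k'^\times$. This constant is a unit of $\bar R$, since $h$ is a unit. Reducing it gives (4) over $k$.

The curve $\mathcal Y$ and the finitely many elements $y,h,\gamma$ are defined over a finitely generated $k$-subalgebra $B\subset\mathcal V$. On a dense open subset of $\operatorname{Spec}B$ the curve is smooth and the $\gamma$ are invertible. Choose an irreducible curve in $\operatorname{Spec}B$ which meets this subset and passes through the point $B\to k$. Normalise it and complete above that point. The pull-back of $\mathcal Y$ is a smoothing of $\bar Y$ which satisfies (4). ∎

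We now return to the local setting of [S]. A *local* datum is defined as in 3.2, with $\bar X$ replaced by a tree of projective lines attached to the formal branch $\operatorname{Spf}k[[T]]$, and without condition (iii).

Consider a $G$-cover of $\operatorname{Spf}R[[T]]$ with a semi-stable model whose special fibre is pure. Along a layer, level $e+1$ is induced from a cover of degree $p$. Insert chains of lines at the double points of the layer, minimally, so that no branch point of this cover specialises to a double point. Purity is preserved, because a $p$-group fixing two points of a line acts trivially on it. By [S, 3.3.2, 3.3.9 and 5.2] we obtain a pure local datum with a metric. This defines the specialisation map $\operatorname{Sp}$.

**5.4. Corollary.** *For every $n$, the map $\operatorname{Sp}$ from $G$-covers of the formal disc with a pure semi-stable model, over finite extensions of $R$, to pure local data with a metric is surjective.*

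**Proof.** Extend the formal branch to a projective line. If the branch is étale, extend its cover by a standard vector. If it is radicial, write its form as $d(T^m)$ and use this form on the line. In that case also attach an étale line, at an exit $T=\infty$ of break $-m$ if $m<0$, and at an exit $T=1$ of break $1$ if $m>0$. The metric extends.

Realise this datum by 5.1 and contract the original tree. Its image is a smooth point, and the cover above the formal fibre at that point is the one required. ∎

For $n=1$, exactly one branch point specialises to each pole of an $\omega_v$ in the smooth locus. We thus recover [S, 5.2.4].

## VI. Semi-stable curves which occur as reductions.

**6.1. Theorem.** *Let $\bar Y\to\bar X$ be a semi-stable $G$-cover whose layers are trees of projective lines. Suppose that every layer satisfies*
$$\sum_{b\ \mathrm{ramified}}(u_b+1)\le1+\sum_{z\ \mathrm{exit}}\lfloor m_z/p\rfloor.\tag{$*$}$$
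*Then $\bar Y$ has a smoothing.*

**Proof.** For each layer $\Gamma$, choose a semi-stable model $\mathcal P$ of $\mathbb P^1_K$ with special fibre $\Gamma$. Lift the exits and the ramified points to points in general position. This is possible because residue discs are Zariski dense. Let $\Omega$ be the exact form given by 1.3.1 over $\bar K$.

Blow up $\mathcal P$ so that no pole of $\Omega$ specialises to a double point, or to the same point as a lifted exit. It suffices to insert chains of lines at the inner points and the exits. Insert the same chains in $\bar X$, with $\chi_v=0$ and the same $e_v$ as on $\Gamma$, and modify $\bar Y$ accordingly.

On each component let $\omega_v$ be the non-zero reduction of a constant multiple of $\Omega$. It is exact, because $C\Omega=0$. Its order at a smooth point of $\mathcal P_k$ is the sum of the orders of $\Omega$ in the residue disc. At a double point the two orders add up to $-2$, because $\Omega$ has no zero or pole on the annulus.

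We thus have a degeneration datum. Realise it by 5.1 and contract the inserted chains. ∎

**6.2. Corollary.** *Every pure semi-stable $G$-cover of a tree of projective lines has a smoothing. In particular, for $p$ odd, every connected semi-stable curve with an automorphism of order $p$ whose quotient has arithmetic genus $0$ is a limit of smooth Artin-Schreier covers of the line.*

**6.3. Corollary.** *In 5.1, 6.1 and 6.2, the $G$-curve $\bar Y$ also lifts, with smooth generic fibre, over a finite extension of $W(k)$.*

**Proof.** Form the scheme $\mathcal H$ of 5.3 over $W(k)$, using a sufficiently ample embedding of a smoothing of $\bar Y$. The point $[\bar Y]$ is a specialisation of a point representing a smooth curve in characteristic $p$. Cyclic actions on smooth projective curves over algebraically closed fields lift to characteristic zero [O-W], [P], and the embedding lifts with them.

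So $[\bar Y]$ lies on an irreducible component of $\mathcal H$ whose generic point has characteristic zero and represents a smooth curve. Take a trait through $[\bar Y]$ in this component whose generic point has the same two properties. ∎

Finally we show that $(*)$ is optimal. Let $n=2$. Fix positive integers $u_1,\dots,u_r<p$ and integers $m_1,\dots,m_N\ge2$ prime to $p$, with $r,N\ge1$. Consider the covers in which $\bar X$ consists of the following components.

* A line $X_0$ with $e_0=1$, on which $\chi_0$ has $r$ ramified points with breaks $u_i$.
* Étale lines $T_1,\dots,T_N$, attached at infinity to exits of $X_0$. The line $T_j$ carries the class $[(0,f_j)]$, where $f_j$ is a polynomial of degree $m_j$ with no exponent divisible by $p$.

**6.4. Proposition.** *The general cover of this family has a smoothing if and only if $(*)$ holds.*

**Proof.** Sufficiency is 6.1. Suppose that $(*)$ fails. Then we are not in the case $p=2$, $r=N=1$, so $\bar Y$ is stable, of some genus $g\ge2$. Put $c_1=\sum(u_i+1)$ and $c_2=2+\sum(m_j-1)$.

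The class $\chi_0$ depends on $c_1$ parameters, the exits on $N$ parameters, and $f_j$ on $m_j-\lfloor m_j/p\rfloor$ parameters. Changes of coordinate account for $3+2N$ parameters. As $\operatorname{Aut}\bar Y$ is finite, the image of the family in $\overline M_g$ has dimension at least
$$c_1+c_2-5-\sum_j\lfloor m_j/p\rfloor\ge c_2-3.$$

Let $\mathcal Y$ be a smoothing of a member of the family. The genera of the generic fibres of $\mathcal Y$, $\mathcal Y/pG$ and $\mathcal Y/G$ can be read from $\bar Y$. They show that $\mathcal Y_K$ is a cover of the line whose Artin conductors at levels $1$ and $2$ add up to $c_1$ and $c_2$.

Count such covers by their standard vectors, as in [D-Hi]. Consider a branch point with highest breaks $u$ and $u'\ge pu$ at the two levels, where $u=0$ if level $1$ is unramified. It contributes at most
$$1+u+(u'-\lfloor u'/p\rfloor)\le u'+1$$
parameters. So these covers depend on at most $c_2$ parameters, and their locus in $M_g$ has dimension at most $c_2-3$. Its closure meets the boundary of $\overline M_g$ in dimension at most $c_2-4$. It therefore misses the general member of the family. ∎

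**6.5. Remarks.**

**1.** Condition Deg.4 cannot be dropped from Theorem 5.1. By 1.3.1, a general cover in 6.4 always carries a form satisfying Deg.2 and Deg.3.

**2.** When $(*)$ fails, the existence of a smoothing can depend on the position of the double points. Let $p$ be odd, $\chi_0=[x]$, $N=p$ and all $m_j=2$. By 6.4 there is no smoothing for general exits. If the exits are the points of $\mathbb F_p$, the form $(x^p-x)dx$ defines a degeneration datum, and 5.1 gives a smoothing. So for $n=2$ no criterion in terms of discrete invariants can describe all reductions.
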